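\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\newtheorem{conjbibl}[thmbibl]{Conjecture}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}

\title{Symmetry-breaking in higher order Wirtinger inequalities:\\
the Mukoseeva--Nazarov conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher order version of the generalized Wirtinger inequality bounds the $q$-norm of the $k$-th derivative of a clamped function in an interval by the $p$-norm of its $n$-th derivative. Mukoseeva and Nazarov conjectured that, when $k$ is even, extremal functions are even for all $n$, $p$, $q$.

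We disprove this conjecture, already for $p=2$. For every large $q$ which is not an even integer there are infinitely many pairs $(n,k)$, with $k$ even, for which no extremal is even or odd. In the opposite direction, we prove the conjecture for $k=0$, every $n$, and all $p$ and $q$ in $(1,+\infty)$, together with uniqueness of the extremal.

The loss of symmetry is an exponentially small effect, governed by the complex zeros of the envelope of a wave packet.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification:} 26D10, 46E35, 49R05, 41A44.
\end{abstract}

\section{Introduction}

Let $u$ be a smooth function in $[-1,1]$ that vanishes at both endpoints together with $u'$. Then $u'$ has zero average, and Wirtinger inequality yields
$$\pi^{2}\int_{-1}^{1}|u'(x)|^{2}\,dx\leq\int_{-1}^{1}|u''(x)|^{2}\,dx.$$

For integers $n>k\geq 0$ and general exponents $p$ and $q$, the corresponding optimal constant is
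$$\lambda(n,k,p,q):=\min\left\{\frac{\|u^{(n)}\|_{p}}{\|u^{(k)}\|_{q}}:u\in W^{n,p}_{0}((-1,1)),\ u\not\equiv 0\right\}.$$
The problem is invariant under the reflection $x\to-x$, and the basic question is whether minimizers inherit this symmetry. The case $n=2$, $k=1$ is the generalized Wirtinger inequality with zero average. Its study began in~\cite{DGS} and was completed in~\cite{BKN,Naz}. Ghisi, Gobbino and Rovellini~\cite{GGR} then found a proof free of computer assistance, which covers local minimizers and more general constraints.

\begin{thmbibl}[Generalized Wirtinger inequality]\label{thm:A}
Let $p>1$ and $q>1$ be real numbers. Minimizers to $\lambda(2,1,p,q)$ are even if $q\leq 3p$, and they are not symmetric if $q>3p$.
\end{thmbibl}

This result led to the following picture for the whole family. It was proposed in~\cite{MN}, and it is Conjecture~1 in the survey~\cite{NS}.

\begin{conjbibl}[Mukoseeva--Nazarov]\label{conj}
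\mbox{}
\begin{enumerate}
\item[(1)] If $k$ is even, then minimizers to $\lambda(n,k,p,q)$ are even for all $n$, $p$, $q$ (apart from the degenerate case $p=1$, $q=\infty$, $n=k+1$).
\item[(2)] If $k$ is odd, then there exists $\widehat{q}(n,k,p)>p$ such that minimizers are even for $q\leq\widehat{q}$ and not symmetric for $q>\widehat{q}$.
\end{enumerate}
\end{conjbibl}

The main cases settled so far are listed below (see~\cite{NS,Gar} for complete accounts). All of them agree with the conjecture.

\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|}
\hline
Year & Reference & Symmetry & Asymmetry\\
\hline\hline
1940 & \cite{Sch} & $n=1$, $k=0$ & \\
\hline
1998--2018 & \cite{BKN,Naz,GGR} & $n=2$, $k=1$, $q\leq 3p$ & $n=2$, $k=1$, $q>3p$\\
\hline
2014 & \cite{MN} & & $k$ odd, $p=2$, $q=\infty$\\
\hline
2017 & \cite{Pet} & $p=q=2$ & \\
\hline
2021 & \cite{GS} & $k$ even, $p=2$, $q=\infty$ & \\
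\hline
2024 & \cite{HNOR} & $k=0$, $p=2$, $q=1$ & \\
\hline
2026 & \cite{Gar} & $(k,q)=(0,\infty)$ or $(1,1)$ & \\
\hline
\end{tabular}
\end{center}

We prove two results. The first one shows that Conjecture~\ref{conj} is false.

\begin{thm}[Asymmetry of minimizers]\label{thm:asym}
There exists $q_{0}$ with the following property. For every real number $q\geq q_{0}$ which is not an even integer, there exists an infinite set $M_{q}$ of positive integers, with bounded gaps, such that for every $m\in M_{q}$ and every sufficiently large even integer $k$ no minimizer to $\lambda(k+m,k,2,q)$ is even or odd.
\end{thm}

For the same values of $n$ and $k$, minimizers are even both for $q=2$ and for $q=\infty$, by~\cite{Pet,GS}. Thus symmetry is lost and then recovered as $q$ grows, and no single threshold as in Theorem~\ref{thm:A} can describe the general problem.

The second result confirms the conjecture for the embedding of $W^{n,p}_{0}$ into $L^{q}$.

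\begin{thm}[Symmetry of minimizers]\label{thm:sym}
Let $n\geq 1$ be an integer, and let $p>1$ and $q>1$ be real numbers. Then the minimizer to $\lambda(n,0,p,q)$ is unique up to a multiplicative constant. It is even, and it has no zeros in $(-1,1)$.
\end{thm}

We do not compute $q_{0}$ or a specific pair $(n,k)$ in Theorem~\ref{thm:asym}, and we do not decide statement~(2) of the conjecture.

Section~\ref{sec:tools} discusses related work and collects some classical tools. Theorem~\ref{thm:sym} is proved in section~\ref{sec:sym}. Section~\ref{sec:line}, which is the core of the paper, establishes symmetry-breaking for a limit problem on the real line. In section~\ref{sec:interval} we transfer it to the interval.

\section{Previous literature and classical tools}\label{sec:tools}

Throughout the paper $p_{*}$ is the conjugate exponent of $p$, and $\PP_{j}$ is the space of polynomials of degree at most $j$. We set $\phi_{s}(t):=|t|^{s-2}t$ and $\jap{z}:=1+|z|$. We recall that $u\to u^{(n)}$ maps $W^{n,p}_{0}$ bijectively onto the space of functions in $L^{p}$ that are orthogonal to $\PP_{n-1}$.

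\step{Previous symmetry results}
Counting zeros of the difference of two solutions is the method used by Buslaev and Tikhomirov~\cite{BT} for uniqueness of nonlinear spectra in the range $q\leq p$. Garmanova~\cite{Gar} combined such a count with an identity for the boundary values of the highest derivative, in order to treat $(k,q)=(1,1)$ and $(0,\infty)$. For $p=2$, symmetry of positive solutions to clamped problems in balls was obtained by moving planes in~\cite{BGW}. Our proof of Theorem~\ref{thm:sym} uses the same two ingredients as~\cite{Gar}. The point is that they yield a contradiction for every $q$, including $q>p$.

\step{The mechanism of asymmetry}
When $k\to+\infty$ with $m=n-k$ fixed, the function $u^{(k)}$ is orthogonal to more and more polynomials, and in the limit it has a spectral gap. For large $m$, extremals of the limit problem are wave packets of the form $\Rea(e^{i(mx+\vartheta)}F(x))$. The phase $\vartheta$ affects the $q$-norm only through an exponentially small term. We show that the sign of this term oscillates with $m$.

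The idea that the phase of a wave packet is selected beyond all orders, by complex singularities of its envelope, comes from the formal asymptotics of solitary waves (see~\cite{YA,Koz}). The special role of even integers $q$ is the same as in the Hardy--Littlewood majorant problem (see~\cite{Bac}). No result from these papers is needed here.

\step{Divided differences}
Let $n\geq 2$, and let $Z\in C^{n}([-1,1])$ vanish at $t_{1}<\dots<t_{n}$. Then (see~\cite{DL})
\begin{equation}\label{peano}
Z(x)=\prod_{i=1}^{n}(x-t_{i})\cdot\int_{-1}^{1}B(x,s)Z^{(n)}(s)\,ds.
\end{equation}
Here $B(x,\cdot)$ is a B-spline, positive in the interior of the convex hull of $\{x,t_{1},\dots,t_{n}\}$ and zero outside. The integral depends continuously on $x$.

\step{Bernstein estimates}
For every $P\in\PP_{n}$, every entire function $f$, and every $s>0$ one has (see~\cite{DL})
\begin{gather}
|P(\sin\zeta)|\leq e^{n|\Ima\zeta|}\max_{[-1,1]}|P|\qquad\forall\zeta\in\mathbb{C},\label{bern1}\\
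\min_{Q\in\PP_{k-1}}\max_{[-1,1]}|f-Q|\leq\frac{2e^{-ks}}{1-e^{-s}}\max_{|\Ima\zeta|\leq s}|f(\sin\zeta)|.\label{bern2}
\end{gather}

\step{The Green function}
The reproducing kernel of $W^{n,2}_{0}((-1,1))$ with norm $\|u^{(n)}\|_{2}$ is given by Boggio's formula (see~\cite{GGS})
$$\mathcal{G}(x,y)=b_{n}\int_{|x-y|}^{1-xy}\left(t^{2}-(x-y)^{2}\right)^{n-1}dt,$$
where $b_{n}>0$. By differentiation we find
\begin{equation}\label{boggio}
(\partial_{x}+\partial_{y})\mathcal{G}(x,y)=-b_{n}(x+y)(1-x^{2})^{n-1}(1-y^{2})^{n-1}.
\end{equation}

\section{Symmetry of minimizers when $k=0$}\label{sec:sym}

The case $n=1$ is classical~\cite{Sch}, and hence we assume that $n\geq 2$. We write $\lambda$ instead of $\lambda(n,0,p,q)$.

\begin{lemma}\label{lemma:zeros}
Let $W\in C^{n}([-1,1])$ be such that $W\not\equiv 0$, $W^{(n)}\geq 0$, and $\phi_{p_{*}}(W)$ is orthogonal to $\PP_{n-1}$. Then there exist $-1<t_{1}<\dots<t_{n}<1$ such that $W^{(n)}\not\equiv 0$ in $(t_{1},t_{n})$, and $W(x)/\prod(x-t_{i})$ extends to a positive continuous function in $[-1,1]$.
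\end{lemma}

\step{Proof}
By orthogonality, $W$ takes nonzero values of alternating sign at $n+1$ points. We choose a zero $t_{i}$ between any two consecutive ones. If $W^{(n)}$ vanished in $(t_{1},t_{n})$, then in $[t_{1},t_{n}]$ the function $W$ would be a nontrivial element of $\PP_{n-1}$ with $n$ zeros. This is impossible, and the conclusion follows from (\ref{peano}).\qed

\subsection*{Proof of Theorem~\ref{thm:sym}}

\step{Minimizers have constant sign}
Let $u$ be a minimizer with $\|u\|_{q}=1$, and let $g:=\phi_{q}(u)$, so that $\|g\|_{q_{*}}=1$. Among all functions $W$ with $W^{(n)}=|g|$, we take the one with least $p_{*}$-norm. Then $\phi_{p_{*}}(W)$ is orthogonal to $\PP_{n-1}$, and hence it is equal to $z^{(n)}$ for some $z\in W^{n,p}_{0}$. It follows that
$$\|W\|_{p_{*}}^{p_{*}}=(-1)^{n}\int_{-1}^{1}|g|z\,dx\leq\|z\|_{q}\leq\lambda^{-1}\|W\|_{p_{*}}^{p_{*}-1},$$
namely $\|W\|_{p_{*}}\leq 1/\lambda$.

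Let $t_{1},\dots,t_{n}$ be given by Lemma~\ref{lemma:zeros}, and let $Z$ be the solution to $Z^{(n)}=g$ that vanishes at these points. From (\ref{peano}) we obtain $|Z|\leq|W|$. On the other hand,
$$1=\int_{-1}^{1}gu\,dx=(-1)^{n}\int_{-1}^{1}Zu^{(n)}\,dx\leq\lambda\|Z\|_{p_{*}},$$
and therefore $|Z|\equiv|W|$. Now (\ref{peano}) with $x=\pm 1$ shows that $g$ does not change sign in $(-1,t_{n})$, nor in $(t_{1},1)$. Since $g\not\equiv 0$ in $(t_{1},t_{n})$, we can assume that $u\geq 0$.

\step{Boundary values}
Let us set $w:=\phi_{p}(u^{(n)})$. The Euler equation reads
\begin{equation}\label{euler}
u^{(n)}=\phi_{p_{*}}(w),\qquad(-1)^{n}w^{(n)}=\lambda^{p}u^{q-1}.
\end{equation}
By Lemma~\ref{lemma:zeros} applied to $(-1)^{n}w$, the function $w$ has exactly $n$ zeros, all simple, and moreover $w(-1)>0$ and $(-1)^{n}w(1)>0$. By Rolle's theorem, an interior zero of $u$ would produce $n+1$ zeros of $u^{(n)}$. Thus
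\begin{equation}\label{hopf}
u(x)\geq c(1-x^{2})^{n}\qquad\mbox{for some }c>0.
\end{equation}

We multiply the second equation in (\ref{euler}) by $(1+x)u'$, and we integrate by parts $n-1$ times. This gives
$$-\int_{-1}^{1}w'\left[(1+x)u^{(n)}+(n-1)u^{(n-1)}\right]dx=-\frac{\lambda^{p}}{q}.$$
Since $w'u^{(n)}=(|w|^{p_{*}})'/p_{*}$ and $\|w\|_{p_{*}}^{p_{*}}=\lambda^{p}$, we deduce that
$$\frac{2}{p_{*}}|w(1)|^{p_{*}}=\left(n-1+\frac{1}{p_{*}}+\frac{1}{q}\right)\lambda^{p}.$$
The same holds at $-1$ by reflection. Therefore, $w(1)$ and $w(-1)$ \emph{do not depend on the minimizer}.

\step{Counting zeros}
Let $u_{1}$ and $u_{2}$ be nonnegative minimizers with $q$-norm equal to~1, and let $w_{1}$ and $w_{2}$ be defined as above. We set $z:=u_{1}-u_{2}$ and $\zeta:=w_{1}-w_{2}$. By (\ref{euler}), the functions $z^{(n)}$ and $\zeta$ have the same zeros, and so do $\zeta^{(n)}$ and $z$.

Suppose that $z$ has a finite number $N$ of zeros in $(-1,1)$. By Rolle's theorem and the boundary conditions, $z^{(n)}$ has at least $N+n$ zeros in $(-1,1)$. Since $\zeta(\pm 1)=0$, the function $\zeta$ has at least $N+n+2$ zeros in $[-1,1]$. Hence $\zeta^{(n)}$ has at least $N+2$ zeros in $(-1,1)$, a contradiction.

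Thus the zeros of $z$ accumulate at some $x_{0}\in[-1,1]$. By Rolle's theorem, $z$ and $\zeta$ vanish at $x_{0}$ with their first $n$ derivatives. We recall that $|\phi_{s}(\alpha)-\phi_{s}(\beta)|\leq C|\alpha|^{s-2}|\alpha-\beta|$ when $1<s\leq 2$. From (\ref{euler}) and (\ref{hopf}) we then obtain
$$|z^{(n)}|\leq C\left(1+|w_{1}|^{p_{*}-2}\right)|\zeta|,\qquad|\zeta^{(n)}|\leq C(1-x^{2})^{-n}|z|.$$
The first coefficient is integrable, and it is bounded near $\pm 1$. Let $M$ be the maximum of $|\zeta|$ in a small $\delta$-neighborhood of $x_{0}$. In this neighborhood $|z|\leq CM$, and $|z|\leq CM|x-x_{0}|^{n}$ if $x_{0}=\pm 1$. In both cases $|\zeta^{(n)}|\leq CM$, so that $M\leq CM\delta^{n}$. Hence $\zeta$ and $z$ vanish near $x_{0}$.

The set of accumulation points of zeros of $z$ is thus open and closed, and $z\equiv 0$. This proves uniqueness, and the choice $u_{2}(x)=u_{1}(-x)$ proves symmetry.\qed

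\section{Asymmetry on the real line}\label{sec:line}

We write $\widehat{v}(\xi):=\int_{\re}v(x)e^{-i\xi x}dx$. For every integer $m\geq 3$, let $H_{m}$ be the space of real functions $v\in W^{m,2}(\re)$ such that $\widehat{v}=0$ in $(-m,m)$. It is a Hilbert space with norm
\begin{equation}\label{norm}
\|v\|^{2}:=\frac{1}{2\pi m^{2m}}\int_{\re}|v^{(m)}(x)|^{2}dx,
\end{equation}
and $\|v\|_{2}^{2}\leq 2\pi\|v\|^{2}$ for every $v\in H_{m}$. Given $q\geq 16$, we set
$$\Lambda_{m}:=\sup\left\{\|v\|_{q}:v\in H_{m},\ \|v\|=1\right\},$$
and we call $\Lambda_{m}^{e}$ the same supremum restricted to even functions.

\begin{prop}\label{prop:line}
There exists $q_{0}$ such that, for every $q\geq q_{0}$ which is not an even integer, the set of integers $m$ with $\Lambda_{m}^{e}<\Lambda_{m}$ is infinite and has bounded gaps.
\end{prop}

The restriction on $q$ is necessary. When $q$ is an even integer, replacing $\widehat{v}$ by $|\widehat{v}|$ does not decrease $\|v\|_{q}$, and hence $\Lambda_{m}^{e}=\Lambda_{m}$.

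In this section $C$ denotes absolute constants, while $C_{q}$ and $O(\cdot)$ may depend on $q$ but not on $m$. We set $\omega_{m}(\xi):=(m/|\xi|)^{2m}$ for $|\xi|\geq m$, and $\omega_{m}(\xi):=0$ otherwise. For $\eta\geq 0$ we set
$$\kappa_{m}(\eta):=\omega_{m}(m+\eta)=(1+\eta/m)^{-2m},\qquad\kappa_{\infty}(\eta):=e^{-2\eta}.$$
The reproducing kernel of $H_{m}$ is $K_{m}(x-y)$, where $K_{m}(x):=\int\omega_{m}(\xi)e^{i\xi x}d\xi$. The integral and the total variation of $\omega_{m}$ are bounded, and $\kappa_{m}\to\kappa_{\infty}$ in $L^{1}$. Therefore
\begin{equation}\label{kernel}
|K_{m}(x)|\leq\frac{C}{\jap{x}},\qquad\lim_{m\to+\infty}\sup_{x\in\re}\left|K_{m}(x)-\Rea\frac{2e^{imx}}{2-ix}\right|=0.
\end{equation}

We need four lemmas. The first one says that maximizers concentrate when $q$ is large.

\begin{lemma}\label{lemma:conc}
For every $\ep>0$ there exists $N$ such that the following holds for all $q\geq N$ and $m\geq N$. Let $X$ be the subspace of even functions, or of odd functions, in $H_{m}$. Assume that the supremum of $\|v\|_{q}$ on the unit sphere of $X$ is at least $\Lambda_{m}^{e}$.

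Then every maximizing sequence has a subsequence that converges in $H_{m}$. If $v$ is a maximizer and $g:=\phi_{q}(v)/\|v\|_{q}^{q}$, then $v=K_{m}*g$ and
$$|v(x)|\leq\frac{C}{\jap{x}},\qquad\|g\|_{1}\leq 3,\qquad\int_{\re}|xg(x)|\,dx\leq\ep,\qquad|\widehat{g}(m)|\geq\frac{1}{2}.$$
\end{lemma}

\step{Proof}
Here $o(1)$ refers to $\min\{q,m\}\to+\infty$. By (\ref{kernel}), for every $\delta>0$ the measure of $\{K_{m}>1-\delta\}$ stays away from zero for large $m$. Since $\|K_{m}\|^{2}=K_{m}(0)\to 1$, it follows that $\Lambda_{m}^{e}\geq 1-o(1)$.

Let $v\in X$ satisfy $\|v\|=1$ and $\|v\|_{q}\geq\Lambda_{m}^{e}-1/m$, and let $x_{0}$ be a maximum point of $|v|$. From $\|v\|_{q}^{q}\leq 2\pi\|v\|_{\infty}^{q-2}$ we get $|v(x_{0})|\geq 1-o(1)$. Up to the sign of $v$, this gives
$$\|v-K_{m}(\cdot-x_{0})\|^{2}=1-2|v(x_{0})|+K_{m}(0)=o(1),$$
and hence $v=K_{m}(\cdot-x_{0})+o(1)$ uniformly. Since $|v(-x_{0})|=|v(x_{0})|$, from (\ref{kernel}) we deduce that $x_{0}=o(1)$ and
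\begin{equation}\label{profile}
|v(x)|\leq 2/|2-ix|+o(1)\qquad\mbox{uniformly in }\re.
\end{equation}

In particular, a weak limit of a maximizing sequence has squared norm $t\in(0,1]$. The Brezis--Lieb lemma~\cite{BL} gives $1\leq t^{q/2}+(1-t)^{q/2}$. Thus $t=1$, and the convergence is strong.

Now let $v$ be a maximizer. By parity its Euler equation holds for all test functions in $H_{m}$, and this means that $v=K_{m}*g$. From (\ref{profile}) and $\|v\|_{2}^{2}\leq 2\pi$ we obtain, for every fixed $\delta>0$, that
$$\tau_{\delta}:=\|v\|_{q}^{-q}\int_{|x|>\delta}|v|^{q-2}dx=o(1).$$
Splitting $\re$ according to whether $|v|\geq 1/2$, we find in the same way that $\|g\|_{1}\leq 2+o(1)$.

Let $\rho(x):=\min\{\jap{x},R\}$ with $R\geq 1$, and let $A:=\sup\rho|v|$. Since $\rho(x)\leq\jap{x-y}\rho(y)$, from (\ref{kernel}) we get
$$A\leq C\int_{\re}\rho|g|\,dx\leq C(6+\tau_{1}A).$$
Thus $A\leq C$ independently of $R$, namely $|v|\leq C/\jap{x}$. It follows that $\int|xg|\leq 3\delta+C\tau_{\delta}$ for every $\delta$, and hence $\sup|\widehat{g}\,'|\leq\int|xg|=o(1)$. Finally,
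$$1-o(1)\leq|v(x_{0})|\leq 2\int_{0}^{+\infty}\kappa_{m}(\eta)|\widehat{g}(m+\eta)|\,d\eta\leq|\widehat{g}(m)|+o(1),$$
which gives the last estimate.\qed\medskip

For $m\leq\infty$ we consider the linear operator
$$S_{m}\gamma(z):=\int_{0}^{m}\kappa_{m}(\eta)\gamma(\eta)e^{i\eta z}d\eta,$$
and the three norms
$$|F|_{1}:=\sup_{\Ima z>-4/3}|(2-iz)F(z)|,\qquad|F|_{2}:=\sup_{\Ima z>-5/2}\jap{z}|F(z)|,$$
$$[\gamma]:=\sup_{\eta\geq 0}e^{4\eta/3}\left(|\gamma(\eta)|+|\gamma'(\eta)|\right).$$
The numbers $4/3$ and $5/2$ are chosen in such a way that
\begin{equation}\label{numbers}
\log 4>\frac{4}{3},\qquad\log 4+\frac{4}{3}-\frac{5}{2}>\frac{1}{5},\qquad\log 4+\frac{8}{3}>4.05.
\end{equation}

\begin{lemma}\label{lemma:S}
For every $\gamma$ of class $C^{1}$, and all $m<m'\leq\infty$, one has
\begin{gather}
\left|S_{m}\gamma-\frac{\gamma(0)}{2-iz}\right|_{1}\leq C\left(\sup|\gamma'|+\frac{|\gamma(0)|}{m}\right),\label{S1}\\
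|S_{m}\gamma|_{2}\leq C[\gamma],\qquad|S_{m}\gamma-S_{m'}\gamma|_{2}\leq C[\gamma]\left(\frac{1}{m}-\frac{1}{m'}\right),\label{S2}\\
|S_{m}\gamma|_{2}\leq Ce^{4m/3-m/5}\max_{[0,m]}\left(|\gamma|+|\gamma'|\right).\label{S3}
\end{gather}
Estimate (\ref{S1}) and the first estimate in (\ref{S2}) hold also for $m=\infty$.
\end{lemma}

\step{Proof}
An integration by parts gives
\begin{equation}\label{parts}
(2-iz)S_{m}\gamma(z)=\gamma(0)-4^{-m}\gamma(m)e^{imz}+\int_{0}^{m}\left\{(\kappa_{m}'+2\kappa_{m})\gamma+\kappa_{m}\gamma'\right\}e^{i\eta z}d\eta,
\end{equation}
where the second term is absent if $m=\infty$. For $\eta\in[0,m]$ we have
$$\kappa_{m}\leq 4^{-\eta},\qquad|\kappa_{m}'+2\kappa_{m}|\leq 2\kappa_{m}\min\{1,\eta/m\}.$$
Together with (\ref{numbers}), this proves (\ref{S1}). Since $\jap{z}\leq C(1+|2-iz|)$, the definition of $S_{m}$ and (\ref{parts}) yield also (\ref{S3}) and the first estimate in (\ref{S2}).

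Differentiating $\log\kappa_{m}(\eta)=-2\int_{0}^{\eta}(1+t/m)^{-1}dt$ with respect to $1/m$, we find that
$$|\kappa_{m}-\kappa_{m'}|+|\kappa_{m}'-\kappa_{m'}'|\leq C(1+\eta)^{2}4^{-\eta}\left(1/m-1/m'\right)\qquad\forall\eta\in[0,m].$$
This controls the contribution of $[0,m]$ to the second estimate in (\ref{S2}). The boundary terms and the integrals over $[m,m']$ are at most $C[\gamma]e^{-m/5}$, and $e^{-m/5}\leq C(1/m-1/m')$ because $m'\geq m+1$.\qed\medskip

Let $\BB$ be the convex set of holomorphic functions in $\{\Ima z>-4/3\}$ such that
$$F(-\overline{z})=\overline{F(z)},\qquad\left|F-(2-iz)^{-1}\right|_{1}\leq\delta_{0},$$
where $\delta_{0}>0$ is a small absolute constant. Every $F\in\BB$ can be written as $e^{\psi(z)}/(2-iz)$ with $|\psi|\leq 2\delta_{0}$, and this defines its real powers. Let us set $\chi(z):=\psi(z)+\psi(-z)-2\psi(0)$. By Cauchy estimates, in the strip $|\Ima z|<4/3$ we have
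\begin{equation}\label{chi}
|\chi(z)|\leq C\sup|\psi|\cdot\min\{|z|^{2},1\}.
\end{equation}
We fix $\delta_{0}$ so small that, in this strip,
\begin{equation}\label{delta}
|\chi(z)|\leq\tfrac{1}{2}\log\left(1+|z|^{2}/4\right),\qquad|F(z)/F(-z)|\leq 5e^{4\delta_{0}}\leq 9.
\end{equation}

For $s\in\{q-1,q\}$ and $j\in\mathbb{Z}$ we define
$$G_{s,j}(z):=F(z)^{(s+j)/2}F(-z)^{(s-j)/2}.$$
On the real axis this function is $|F|^{s}e^{ij\arg F}$, and its Fourier transform is real. In the strip it is holomorphic and bounded by $C_{q}3^{|j|}\jap{z}^{-s}$. Shifting the line of integration, we obtain
\begin{equation}\label{decay}
|\widehat{G}_{s,j}(\eta)|+|\widehat{G}_{s,j}'(\eta)|\leq C_{q}3^{|j|}e^{-4|\eta|/3}\qquad\forall\eta\in\re.
\end{equation}

\begin{lemma}\label{lemma:Gamma}
Let $q$ be large enough, and let $F$ and $\widetilde{F}$ be in $\BB$. Then $\widehat{G}_{q-1,1}(0)\geq 1/C_{q}$, and the function $\Gamma_{F}:=\widehat{G}_{q-1,1}/\widehat{G}_{q-1,1}(0)$ satisfies
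\begin{gather}
\sup|\Gamma_{F}'|\leq Cq^{-1/2},\qquad\sup|\Gamma_{F}'-\Gamma_{\widetilde{F}}'|\leq Cq^{-1/2}|F-\widetilde{F}|_{1},\label{G1}\\
[\Gamma_{F}]\leq C_{q},\qquad[\Gamma_{F}-\Gamma_{\widetilde{F}}]\leq C_{q}|F-\widetilde{F}|_{1}.\label{G2}
\end{gather}
\end{lemma}

\step{Proof}
The function $G:=G_{q-1,1}/F(0)^{q-1}$ is given by
\begin{equation}\label{G}
G(z)=\left(1+\frac{z^{2}}{4}\right)^{-q/2}\left(1+\frac{iz}{2}\right)\exp\left\{\frac{q}{2}\chi(z)+\psi(0)-\psi(-z)\right\}.
\end{equation}
For real $x$ we have $|G(x)|=|F(x)/F(0)|^{q-1}$ and $|\arg G(x)|\leq C|x|$. By (\ref{delta}),
$$\left(1+x^{2}/4\right)^{-3(q-1)/4}\leq|G(x)|\leq\left(1+x^{2}/4\right)^{-(q-1)/4}.$$
Therefore, for large $q$,
$$\int_{\re}|x|^{j}|G|\,dx\leq Cq^{-(j+1)/2}\quad(0\leq j\leq 3),\qquad\int_{\re}G\,dx\geq\frac{1}{C}\,q^{-1/2}.$$
Since $\Gamma_{F}'(\eta)=-i\int xGe^{-i\eta x}\big/\int G$, this proves the lower bound and the first estimate in (\ref{G1}).

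Now let a dot denote the derivative along the segment from $F$ to $\widetilde{F}$, and let $d:=|F-\widetilde{F}|_{1}$. Then $|\dot{\psi}|\leq 2d$. From (\ref{G}), and (\ref{chi}) applied to $\dot{\psi}$, we obtain
$$|\dot{G}(z)|\leq Cd\left(1+q\min\{|z|^{2},1\}\right)|G(z)|$$
in the strip. Hence $\int|\dot{G}|\leq Cdq^{-1/2}$ and $\int|x\dot{G}|\leq Cdq^{-1}$, which gives the second estimate in (\ref{G1}). Shifting the line of integration for $G$ and $\dot{G}$, we obtain (\ref{G2}).\qed\medskip

The last lemma locates the complex zeros that are responsible for symmetry-breaking.

\begin{lemma}\label{lemma:complex}
Let $q$ be large enough, and let $F\in\BB$ satisfy $F=S_{\infty}\Gamma_{F}$, so that $F$ is holomorphic for $\Ima z>-5/2$. Then there exists $b_{*}<2.02$ such that the following statements hold in the half-plane $\Ima z\leq b_{*}$.
\begin{enumerate}
\item[(1)] The function $F(-z)$ has at least one zero, and finitely many of them.
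\item[(2)] These zeros are simple, and they satisfy $0<|\Rea z|<1$ and $0<\Ima z<b_{*}$.
\item[(3)] The function $|zF(-z)|$ is bounded away from zero for large $|z|$.
\end{enumerate}
\end{lemma}

\step{Proof}
Let us consider the entire function of finite order
$$\Phi(\zeta):=\int_{0}^{+\infty}e^{-t^{2}/2+i\zeta t}dt.$$
It solves $\Phi'=i-\zeta\Phi$, and hence its zeros are simple. It is positive on the imaginary axis. It has at least one zero, because otherwise $\Phi=e^{Q}$ for a polynomial $Q$, and then $i/\Phi=Q'+\zeta$ would be a polynomial without zeros, so that $\Phi$ would be constant. Integrating by parts, we see that $\zeta\Phi(\zeta)\to i$ as $\zeta\to\infty$ in every half-plane $\Ima\zeta\geq-R$. We fix $R>0$ such that $\Phi$ has a zero above the line $\Ima\zeta=-R$, and none on it.

Let us set $\sigma:=2/\sqrt{q}$. We claim that, uniformly with respect to $F$,
\begin{equation}\label{faddeeva}
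\lim_{q\to+\infty}\sup_{\Ima\zeta\geq-R}\jap{\zeta}\left|\sigma F(-2i+\sigma\zeta)-\Phi(\zeta)\right|=0.
\end{equation}
Indeed, (\ref{S1}) and (\ref{G1}) give $\sup|\psi|\leq Cq^{-1/2}$. Thus (\ref{chi}) and (\ref{G}) imply that $G(\sigma z)\to e^{-z^{2}/2}$ locally uniformly. Moreover, for $|\Ima z|\leq R+1$ and large $q$, from (\ref{delta}) and (\ref{G}) we get
$$|G(\sigma z)|\leq C_{R}\jap{z}\left(1+(\Rea z)^{2}/q\right)^{-q/4}\leq C_{R}'\jap{z}^{-3}.$$
Let us shift the line of integration to $\Ima z=-R-1$. By dominated convergence, $\Gamma_{F}(t/\sigma)-e^{-t^{2}/2}$ and its derivative are $o(1)e^{-(R+1)t}$, uniformly for $t\geq 0$. Since
$$\sigma F(-2i+\sigma\zeta)=\int_{0}^{+\infty}\Gamma_{F}(t/\sigma)e^{i\zeta t}dt,$$
one integration by parts proves (\ref{faddeeva}).

The conclusion, with $b_{*}:=2+\sigma R$, follows from (\ref{faddeeva}) and Rouch\'e's theorem.\qed

\subsection*{Proof of Proposition~\ref{prop:line}}

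\step{The envelope of an even maximizer}
We fix a small absolute constant $\ep$, and then a large $q$. For every large $m$, Lemma~\ref{lemma:conc} provides a maximizer $v$ for $\Lambda_{m}^{e}$. We multiply $v$ and $g$ by constants in such a way that
$$\widehat{g}(m)=1,\qquad v=\tfrac{1}{2}K_{m}*g.$$
Then $g$ is still a multiple of $\phi_{q}(v)$, and we have $|v|\leq C/\jap{x}$, $\|g\|_{1}\leq 6$ and $\sup|\widehat{g}\,'|\leq 2\ep$.

We write $v=w+r$, where $w$ collects the frequencies with $|\xi|\leq 2m$. Setting $\gamma_{m}(\eta):=\widehat{g}(m+\eta)$, which is real, we find that
$$w(x)=\Rea\left(e^{imx}F_{m}(x)\right),\qquad F_{m}:=S_{m}\gamma_{m}.$$
By (\ref{S1}), if $\ep$ is small enough then $F_{m}\in\BB$ for all large $m$. From now on $G_{s,j}$ refers to $F_{m}$.

\step{Separation of harmonics}
Let us consider the absolutely convergent Fourier series
$$\phi_{q}(\cos t)=\sum_{j\ \mathrm{odd}}c_{j}e^{ijt},\qquad|\cos t|^{q}=\sum_{j\ \mathrm{even}}d_{j}e^{ijt},$$
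where $c_{1}>0$ and $d_{2}=d_{-2}=qd_{0}/(q+2)>0$. For $w_{\vartheta}(x):=\Rea(e^{i(mx+\vartheta)}F_{m}(x))$ they give
\begin{align}
\widehat{\phi_{q}(w_{\vartheta})}(\xi)&=\sum_{j\ \mathrm{odd}}c_{j}e^{ij\vartheta}\,\widehat{G}_{q-1,j}(\xi-jm),\label{harm1}\\
\int_{\re}|w_{\vartheta}|^{q}dx&=\sum_{j\ \mathrm{even}}d_{j}e^{ij\vartheta}\,\widehat{G}_{q,j}(-jm).\label{harm2}
\end{align}

For every odd integer $l$, let us set $Q_{l}:=[(l-1)m,(l+1)m]$. If $\xi\in Q_{l}$ with $l\in\{1,3,5,7\}$, then by (\ref{decay}) the terms of (\ref{harm1}) with $j\neq l$, and their derivatives, add up to
\begin{equation}\label{cross}
O\left(e^{-\frac{4}{3}(2m-|\xi-lm|)}\right).
\end{equation}
Moreover $\|r\|_{\infty}\leq 6\int_{2m}^{+\infty}\omega_{m}\leq C4^{-m}$, and hence $|\phi_{q}(v)-\phi_{q}(w)|\leq C_{q}4^{-m}\jap{x}^{2-q}$. For the same values of $l$, it follows that
$$\widehat{\phi_{q}(v)}(\xi)=c_{l}\,\widehat{G}_{q-1,l}(\xi-lm)+O(e^{-4m/3})\qquad\mbox{in }C^{1}(Q_{l}).$$
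We divide by $\widehat{\phi_{q}(v)}(m)$, which is bounded away from zero by Lemma~\ref{lemma:Gamma}, and we obtain
\begin{gather}
\gamma_{m}=\Gamma_{F_{m}}+O(e^{-4m/3})\qquad\mbox{in }C^{1}([0,m]),\label{approx}\\
|\widehat{g}(\xi)|\leq C_{q}e^{-\frac{4}{3}|\xi-lm|}\qquad\forall\xi\in Q_{l},\quad\forall l\in\{1,3,5,7\}.\label{band}
\end{gather}
The function $\omega_{m}(\xi)e^{-\frac{4}{3}(3m-\xi)}$ is increasing in $[2m,3m]$, and $\omega_{m}(3m)=9^{-m}$. Therefore (\ref{band}) improves our first estimate on $r$ to
\begin{equation}\label{rest}
\|\widehat{r}\|_{1}\leq C\int_{2m}^{+\infty}\omega_{m}|\widehat{g}|\,d\xi=O(m9^{-m}).
\end{equation}

\step{An odd competitor}
Let $\widetilde{v}$ be obtained by multiplying $\widehat{v}$ by $i^{l}$ in $Q_{l}$, for every odd $l\in\mathbb{Z}$. This is a real function in $H_{m}$, with $\|\widetilde{v}\|=\|v\|$. We claim that
\begin{equation}\label{gain}
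\|\widetilde{v}\|_{q}^{q}-\|v\|_{q}^{q}=-4d_{2}I_{m}+O(e^{-4.05m}),
\end{equation}
where $I_{m}$ is the real number
$$I_{m}:=\int_{\re}F_{m}(x)^{q/2+1}F_{m}(-x)^{q/2-1}e^{2imx}dx.$$

Indeed, we have $v=w_{0}+r_{0}$ and $\widetilde{v}=w_{\pi/2}+r_{\pi/2}$, where $\widehat{r}_{\vartheta}=e^{il\vartheta}\,\widehat{r}$ in $Q_{l}$. Both remainders are bounded in $L^{2}$, and by (\ref{rest}) they are $O(m9^{-m})$ in $L^{\infty}$. Taylor's formula gives
$$\int_{\re}|w_{\vartheta}+r_{\vartheta}|^{q}dx=\int_{\re}|w_{\vartheta}|^{q}dx+q\int_{\re}\phi_{q}(w_{\vartheta})r_{\vartheta}\,dx+O(m^{2}81^{-m}).$$

We compute the last integral by Parseval's identity, where it is enough to consider $\xi\geq 2m$.
\begin{itemize}
\item The frequencies $\xi\geq 8m$ contribute $O(64^{-m})$.
\item In $Q_{l}$ with $l\in\{3,5,7\}$, the term $j=l$ of (\ref{harm1}) gives a contribution that does not depend on $\vartheta$.
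\item By (\ref{cross}) and (\ref{band}), all the remaining terms contribute at most
$$C_{q}e^{-8m/3}\int_{2m}^{+\infty}\omega_{m}\,d\xi=O(4^{-m}e^{-8m/3}).$$
\end{itemize}

Finally, we use (\ref{harm2}). The term $j=0$ does not depend on $\vartheta$, the terms $j=\pm 2$ add up to $2d_{2}I_{m}\cos(2\vartheta)$, and the others are $O(e^{-16m/3})$ by (\ref{decay}). Recalling (\ref{numbers}), we see that all errors are $O(e^{-4.05m})$, and (\ref{gain}) is proved.

\step{Convergence of the envelopes}
We claim that there exists $F_{\infty}\in\BB$ such that $F_{\infty}=S_{\infty}\Gamma_{F_{\infty}}$ and
\begin{equation}\label{cauchy}
|F_{m}-F_{m'}|_{2}\leq C_{q}\left(\frac{1}{m}-\frac{1}{m'}\right)\qquad\mbox{for large }m\mbox{ and }m<m'\leq\infty.
\end{equation}
Indeed, by (\ref{approx}) and (\ref{S3}) we have $F_{m}=S_{m}\Gamma_{F_{m}}+E_{m}$ with $|E_{m}|_{2}=O(e^{-m/5})$. For finite $m'$ we write
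$$F_{m}-F_{m'}=S_{m}(\Gamma_{F_{m}}-\Gamma_{F_{m'}})+\left\{(S_{m}-S_{m'})\Gamma_{F_{m'}}+E_{m}-E_{m'}\right\}.$$
By (\ref{S2}) and (\ref{G2}), the term in braces is $O(1/m-1/m')$ in both norms $|\cdot|_{1}$ and $|\cdot|_{2}$. Since $\Gamma_{F}(0)=1$ for every $F$, estimates (\ref{S1}) and (\ref{G1}) bound the first term in the norm $|\cdot|_{1}$ by $Cq^{-1/2}|F_{m}-F_{m'}|_{1}$. For large $q$ this can be absorbed in the left-hand side, so that $|F_{m}-F_{m'}|_{1}=O(1/m-1/m')$. A second application of (\ref{S2}) and (\ref{G2}) gives the same bound in the norm $|\cdot|_{2}$. Thus $\{F_{m}\}$ is a Cauchy sequence, and its limit has the required properties.

\step{Expansion of $I_{m}$}
We apply Lemma~\ref{lemma:complex} to $F_{\infty}$. Let $z_{j}=a_{j}+ib$, for $j=1,\dots,N$, be the zeros of $F_{\infty}(-z)$ with least imaginary part. Then $b<2.02$, and the numbers $a_{j}$ are distinct and satisfy $0<|a_{j}|<1$. We choose $b'\in(b,b_{*})$ such that there are no other zeros with $\Ima z\leq b'$.

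By (\ref{cauchy}) and Rouch\'e's theorem, for large $m$ the function $F_{m}(-z)$ has exactly $N$ zeros $z_{j,m}$ with $\Ima z\leq b'$. They are simple, and
\begin{equation}\label{drift}
z_{j,m}-z_{j}=O(1/m),\qquad z_{j,m+1}-z_{j,m}=O(1/m^{2}).
\end{equation}

Let us set $\alpha:=q/2-1$, and let us cut the strip $0\leq\Ima z\leq b'$ along the vertical segments that go upward from the points $z_{j,m}$. In the cut strip the function $F_{m}(z)^{\alpha+2}F_{m}(-z)^{\alpha}$ is holomorphic, and it is bounded by $C_{q}\jap{z}^{-q}$. Near the $j$-th cut it has the form
$$h_{j,m}(z)\left(i(z-z_{j,m})\right)^{\alpha},$$
where the power is the principal one. The functions $h_{j,m}$ are holomorphic across the cut, and they converge uniformly to a function $h_{j}$ with $h_{j}(z_{j})\neq 0$.

Moving the line of integration up to $\Ima z=b'$, we obtain
$$I_{m}=-2\sin(\pi\alpha)\sum_{j=1}^{N}e^{2imz_{j,m}}\int_{0}^{b'-\Ima z_{j,m}}h_{j,m}(z_{j,m}+it)\,t^{\alpha}e^{-2mt}dt+O(e^{-2b'm}).$$
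With the variable change $s=mt$ we conclude that, as $m\to+\infty$,
\begin{equation}\label{J}
J_{m}:=m^{q/2}e^{2bm}I_{m}=\sum_{j=1}^{N}A_{j}(m)e^{2ia_{j}m}+o(1),
\end{equation}
where
$$A_{j}(m):=-2\sin(\pi\alpha)\,h_{j}(z_{j})\,e^{2im(z_{j,m}-z_{j})}\int_{0}^{+\infty}s^{\alpha}e^{-2s}ds.$$

\step{Conclusion}
Now we use that $q$ is not an even integer, namely that $\sin(\pi\alpha)\neq 0$. By (\ref{drift}), the coefficients $A_{j}(m)$ are bounded and bounded away from zero, and $A_{j}(m+1)-A_{j}(m)\to 0$. None of the numbers $2a_{j}$ and $2(a_{j}-a_{l})$, with $j\neq l$, is a multiple of $2\pi$.

Let us average over $\ell$ consecutive integers starting from $m_{0}$, with $\ell$ fixed and $m_{0}\to+\infty$. By (\ref{J}), the average of $J_{m}$ is $O(1/\ell)+o(1)$, while the average of $J_{m}^{2}$ is
$$\sum_{j=1}^{N}|A_{j}(m_{0})|^{2}+O(1/\ell)+o(1).$$
Since $J_{m}$ is real and bounded, when $\ell$ and then $m_{0}$ are large the average of its negative part exceeds a constant $c>0$. Hence, among any $\ell$ consecutive large integers, there is one for which
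$$I_{m}\leq-c\,m^{-q/2}e^{-2bm}.$$
Since $2b<4.04$, this term dominates the error in (\ref{gain}). Thus $\|\widetilde{v}\|_{q}>\|v\|_{q}$, and therefore $\Lambda_{m}>\Lambda_{m}^{e}$.\qed

\section{Asymmetry of minimizers in the interval}\label{sec:interval}

In this section $m$ and $q$ are fixed, and constants may depend on them. We let $k\to+\infty$, and we set $n:=k+m$ and $L:=k/m$. We consider the space
$$V_{k}:=\left\{u^{(k)}:u\in W^{n,2}_{0}((-L,L))\right\}.$$
Its elements, extended by zero, belong to $W^{m,2}(\re)$ and are orthogonal to $\PP_{k-1}$. We endow $V_{k}$ with the norm (\ref{norm}). Up to scaling, the $k$-th derivatives of minimizers to $\lambda(n,k,2,q)$ are the maximizers of $\|v\|_{q}$ on the unit sphere of $V_{k}$.

\begin{lemma}\label{lemma:limit}
The spaces $V_{k}$ converge to $H_{m}$ in the following sense.
\begin{enumerate}
\item[(1)] For every $v\in H_{m}$ there exist $v_{k}\in V_{k}$ such that $v_{k}\to v$ in $W^{m,2}(\re)$.
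\item[(2)] Let $v_{k}\in V_{k}$ with $\|v_{k}\|=1$. Then there exist $w_{k}\in H_{m}$ and $\tau_{k}\to 1$ such that $v_{k}-w_{k}(\tau_{k}\,\cdot)\to 0$ in $W^{m,2}(\re)$. If $v_{k}$ is even or odd, then so is $w_{k}$.
\end{enumerate}
\end{lemma}

\step{Proof}
As for~(1), by density we can assume that $\widehat{v}$ is smooth, with compact support in $\{|\xi|>m'\}$ for some $m'>m$. Then $f:=v^{(m)}$ is the real part of an entire function $f_{+}$ such that, for every $N$,
$$|f_{+}(z)|\leq C_{N}\jap{z}^{-N}e^{-m'\Ima z}\qquad\mbox{for }\Ima z\geq 0.$$

Let $P\in\PP_{n-1}$ satisfy $|P|\leq 1$ in $[-L,L]$. Since $n/L\to m$, from (\ref{bern1}) we obtain $\delta\in(0,1)$ such that, for large $k$,
$$|P(z)|\leq e^{m'|\Ima z|}\qquad\mbox{for }|z|\leq\delta L.$$
In the integral of $f_{+}P$ over $[-L,L]$ we replace $[-\delta L,\delta L]$ by the upper half-circle, and we find that this integral is $O(k^{-N})$ for every $N$. We apply this estimate to the rescaled Legendre polynomials. It follows that the orthogonal projection $\Pi f$ of $f$ onto $\PP_{n-1}$ in $L^{2}((-L,L))$ is uniformly $O(k^{-N})$ for every $N$.

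Let $v_{k}$ be the solution in $[-L,L]$ to $v_{k}^{(m)}=f-\Pi f$ with zero Cauchy data at $-L$. Then $v_{k}\in V_{k}$. Since $v$ is a Schwartz function, $v_{k}\to v$ in $W^{m,2}(\re)$.

As for~(2), let us fix $\tau\in(0,1)$, and $s>0$ such that $\tau\sinh s<s$. We apply (\ref{bern2}) to $e^{-i\xi Lz}$. Since $v_{k}$ is orthogonal to $\PP_{k-1}$, we obtain
$$\sup_{|\xi|\leq\tau m}|\widehat{v}_{k}(\xi)|\leq C_{\tau}e^{k(\tau\sinh s-s)}\|v_{k}\|_{1}=o(1)\|v_{k}\|_{2}.$$
The frequencies with $|\xi|>\tau m$ are controlled by $\|v_{k}\|$, and hence $\|v_{k}\|_{2}$ is bounded. Thus the part of $v_{k}$ with $|\xi|\leq\tau m$ tends to zero in $W^{m,2}(\re)$. The remaining part has the form $w_{k}(\tau\,\cdot)$ with $w_{k}\in H_{m}$, and it has the same parity as $v_{k}$. A diagonal argument completes the proof.\qed

\subsection*{Proof of Theorem~\ref{thm:asym}}

Let $q$ be as in Proposition~\ref{prop:line}. Let $M_{q}$ be the set of integers $m$ such that $\Lambda_{m}^{e}<\Lambda_{m}$, and large enough for Lemma~\ref{lemma:conc} to apply. We fix $m\in M_{q}$. For every even $k$, let $v_{k}$ be a maximizer on the unit sphere of $V_{k}$. If the corresponding minimizer is even or odd, then so is $v_{k}$. By Lemma~\ref{lemma:limit}, the associated functions $w_{k}$ satisfy
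\begin{equation}\label{maxseq}
\|w_{k}\|\to 1,\qquad\liminf_{k\to+\infty}\|w_{k}\|_{q}=\liminf_{k\to+\infty}\|v_{k}\|_{q}\geq\Lambda_{m}.
\end{equation}

\step{Minimizers are not even}
If $v_{k}$ were even for infinitely many $k$, then (\ref{maxseq}) would imply that $\Lambda_{m}^{e}\geq\Lambda_{m}$, which is false. This already disproves Conjecture~\ref{conj}.

\step{Minimizers are not odd}
Suppose that $v_{k}$ is odd for infinitely many $k$. By (\ref{maxseq}) and Lemma~\ref{lemma:conc}, a subsequence converges in $W^{m,2}(\re)$ to an odd maximizer $v$ for $\Lambda_{m}$. Therefore $\phi_{q}(v_{k})\to\phi_{q}(v)$ in $L^{1}(\re)$, and the last estimate of Lemma~\ref{lemma:conc} gives
\begin{equation}\label{edge}
\int_{\re}\phi_{q}(v(x))\sin(mx)\,dx\neq 0.
\end{equation}

Let us set $h(x):=\phi_{q}(v_{k}(Lx))$, which is odd and supported in $[-1,1]$. We extend $\mathcal{G}$ by zero, and we consider
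$$E(a):=\iint\partial_{x}^{k}\partial_{y}^{k}\mathcal{G}(x+a,y+a)\,h(x)h(y)\,dx\,dy.$$
This is the squared norm of the functional $u\to\int h(x)u^{(k)}(x+a)\,dx$ in $W^{n,2}_{0}((-1,1))$. By H\"older's inequality it is at most $\lambda(n,k,2,q)^{-2}\|h\|_{q_{*}}^{2}$, with equality for $a=0$. Thus $E$ has a maximum at the origin.

Let $D$ denote the derivative, and let $Y_{N}:=D^{k+1}(1-x^{2})_{+}^{N}$. From (\ref{boggio}) we obtain
$$E'(a)=\frac{b_{n}}{n}\int_{\re}h(x-a)\,D^{k}(1-x^{2})_{+}^{n-1}dx\cdot\int_{\re}h(x-a)Y_{n}(x)\,dx.$$
The first integral vanishes for $a=0$ by parity, and hence (we recall that $m\geq 3$)
\begin{equation}\label{second}
E''(0)=\frac{b_{n}}{n}\int_{\re}hY_{n-1}\,dx\cdot\int_{\re}hY_{n}\,dx.
\end{equation}

For $N\in\{n-1,n\}$ the function $Y_{N}$ is odd, and $Y_{N}'(0)$ has the sign of $(-1)^{k/2+1}$. In $(-1,1)$ it solves
$$(1-x^{2})Y_{N}''+2(N-k-2)xY_{N}'+\mu_{N}Y_{N}=0,\qquad\mu_{N}:=(k+2)(2N-k-1).$$
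It follows that $\mu_{N}Y_{N}^{2}+(1-x^{2})(Y_{N}')^{2}$ is nonincreasing in $|x|$. Hence the functions $\sqrt{\mu_{N}}\,Y_{N}(x/L)/Y_{N}'(0)$ are bounded by~1. Since $\mu_{N}/L^{2}\to m^{2}$, the differential equation shows that they converge locally uniformly to $\sin(mx)$.

By (\ref{edge}), for large $k$ the two integrals in (\ref{second}) are different from zero and have the same sign. Thus $E''(0)>0$, which contradicts the maximality of $E(0)$.\qed

\end{document}
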